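# Twisted Cartesian models for all iterated path fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadeishvili and Saneblidze modelled the double path fibration, and bundles over simply connected spaces, by twisted Cartesian products. We construct such models for the $n$-fold path fibration for every $n$. They are functorial and preserve finite type. We also extend their fibration theorem to all Serre fibrations over connected bases, with any CW model of the fibre. The resulting twisted tensor products are $E_\infty$-coalgebra models of the total spaces.

## 1. Introduction

The main theorem of Kadeishvili and Saneblidze [KS, Theorem 8.1] concerns a bundle $F\to E\to Y$ with structure group $G$ and simply connected base. They represent $Y$ by a 1-reduced cubical set and assign to each cube a singular permutahedron in $G$. This "truncating twisting function" defines a twisted Cartesian product, which maps to the singular complex of $E$ by a homology isomorphism. Its cochains carry a nonassociative product. Over the cubical model of a loop space, the construction models $\Omega^2Y\to \mathcal P\Omega Y\to\Omega Y$.

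The method follows the sequence simplex, cube, permutahedron. It does not apply to its own output, so it stops at the second loop space.

### Previous results

- **Functorial cell models with words as cells.** These are known for $\Omega Y$ and $\Omega^2Y$ [Ad, Ba, CM, KS], and for $\Omega^n\Sigma^nY$ [Mi]. For the third loop space Baues was led to the complex of cellular strings on a permutahedron. Billera, Kapranov and Sturmfels proved that it is a homotopy sphere [BKS], but in general it is not the boundary of a polytope.
- **Cell models for all $n$.** The Adams–Hilton construction, in the geometric form of Toda and Husseini [AH, To, Hu], can be iterated but is not functorial. Kan's loop group is functorial but does not preserve finite type.
- **Chain models for all $n$.** Smith [Sm] and Fresse [Fre] iterate the cobar and bar constructions algebraically, without constructing cell complexes. Medina-Mardones and Rivera [MR] make the first cobar construction an explicit monoidal $E_\infty$-coalgebra.
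- **Bases that are not simply connected.** Brown's twisted tensor product [Br] allows them; see [GH] for a recent refinement as a module. For simplicial bases, Rivera and Saneblidze [RS] model the path fibration, and Franz [Fra] gives a dg coalgebra model for bundles. Saneblidze [Sa] gives permutahedral models of the based and free loop spaces of a cubical set.

### New results

Write $\Omega$ and $\mathcal P$ for Moore loops and paths. Write $C$ and $S$ for cellular and normalized singular chains over a commutative ring $R$. Our $E_\infty$-structures have operations of positive arity only (§6).

A simplicial or cubical set is *$r$-reduced* if it has a single element in each degree $\le r$. A map is *nondegenerate* if it preserves nondegenerate elements; all inclusions are nondegenerate. The twisted Cartesian product $X\times_\theta L$ is defined in §3. It is a CW complex with the same cells as $X\times L$.

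**Theorem A.** Let $r\ge1$, and let $\mathcal X$ be the category of $r$-reduced simplicial sets or that of $r$-reduced cubical sets. For $X\in\mathcal X$ put $\mathbf\Omega^0X=|X|$. For $1\le n\le r$ there are CW monoids $\mathbf\Omega^nX$ and contractible twisted Cartesian products $\mathbf\Omega^{n-1}X\times_\theta\mathbf\Omega^nX$ with the following properties.

1. The cells of $\mathbf\Omega^nX$ are the words $[e_1]\cdots[e_k]$, $k\geq 0$, in the positive-dimensional cells of $\mathbf\Omega^{n-1}X$. Such a word has dimension $\sum(\dim e_i-1)$, and multiplication is concatenation.
2. There is a commutative diagram
$$\begin{array}{ccccc}
\mathbf\Omega^nX&\to&\mathbf\Omega^{n-1}X\times_\theta\mathbf\Omega^nX&\to&\mathbf\Omega^{n-1}X\\
\downarrow&&\downarrow&&\downarrow\\
\Omega^n|X|&\to&\mathcal P\Omega^{n-1}|X|&\to&\Omega^{n-1}|X|
\end{array}$$
whose vertical maps are weak equivalences. The left one is a monoid map and the middle one is equivariant. The diagram is strictly natural for nondegenerate maps.
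3. The complex $C(\mathbf\Omega^nX)$ extends to a functor on all of $\mathcal X$ with values in $E_\infty$-coalgebras. As such it is naturally quasi-isomorphic to $S(\Omega^n|X|)$.
4. There is a second tower satisfying (1) and (2) that is strictly natural for **all** maps. It starts from a natural CW approximation $\langle X\rangle\to|X|$. If each $X_m$ is finite, all these complexes, in both towers, have finitely many cells in each dimension.
5. If letters of dimension $0$ are made invertible, both towers continue to $n=r+1$, with the same naturality. The last stage is a homotopy fibre sequence with contractible total space.

For cubical sets, the first stage of the first tower can be taken to be the permutocubical model of [KS].

**Theorem B.** Let $X$ be one of the following:

- the realization of any cubical set with one vertex, with $M$ its permutahedral monoid;
- any CW complex with one vertex and no 1-cells, with $M$ the monoid of Theorem 5. This includes $\mathbf\Omega^n$ of an $r$-reduced set for $n<r$.

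Then:

1. Let $E\to X$ be any Serre fibration with fibre $F$, and let $\lambda:L\to F$ be any weak equivalence from a CW complex. There are a cellular action of $M$ on $L$ and a weak equivalence $X\times_\theta L\to E$ over $X$ extending $\lambda$. These are natural if $X$ and $L$ are free CW functors (§2) and the fibration and $\lambda$ are natural.
2. For a principal $G$-bundle $W\to X$ there is a monoid map $M\to G$ giving a weak equivalence $X\times_\theta F\to W\times_GF$ over $X$ for every $G$-space $F$.

Every path-connected space is weakly equivalent to the realization of a one-vertex cubical set. So part (2) is a topological form of the main theorem of [KS] without simple connectivity, and part (1) also removes the structure group. The proof avoids the monoid map $\Omega Y\to G$ used in [KS]. Franz [Fra, §1] questioned the corresponding step in the companion paper of [KS].

**Theorem C.** In Theorem B(1), the twisted tensor product $C(X)\otimes_\theta C(L)=C(X\times_\theta L)$ is an $E_\infty$-coalgebra, quasi-isomorphic as such to $S(E)$. Any cellular approximation of the diagonal may be prescribed as its coproduct. All this is natural when the data are.

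**Corollary D.** Let $K$ be a finite CW complex of dimension $\le r$. For $X\in\mathcal X$, the space $\operatorname{Map}(K,|X|)$ has a CW model with the same cells as $\prod_c\mathbf\Omega^{\dim c}X$, where $c$ runs over the cells of $K$. It is natural for nondegenerate maps, and for all maps if the second tower is used.

Proposition 10 shows that no cellular diagonal on the permutocubes that is carried by faces is coassociative. So no other choice of formula on these polytopes can make the product of [KS] associative.

The main new result is Theorem A. To my knowledge, functorial cell models of this form were not previously known for arbitrary $n$. The attaching maps are chosen once, on universal examples, and are not given by closed formulas. The method combines the cell-by-cell construction of [AH, To] with free diagrams of CW complexes [DL]. It also uses Wall's finiteness argument [Wa] and the transfer of operad actions through endomorphism operads of diagrams [Re].

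## 2. Free CW functors

Spaces are compactly generated. CW complexes come with characteristic maps, and $X^{(d)}$ denotes the $d$-skeleton.

Let $\mathcal A$ be a category with finite coproducts. A *free CW functor* is a functor $X$ from $\mathcal A$ to CW complexes such that:

- morphisms carry characteristic maps to characteristic maps;
- for each $d$, the functor $K_d$ of $d$-cells is a coproduct of representable functors $\mathcal A(a,-)$.

The cells corresponding to the identities of these objects $a$ are the *generators*. If $\mathcal A$ is the trivial category, a free CW functor is just a CW complex.

Since $\mathcal A(a,-)\times\mathcal A(b,-)=\mathcal A(a\sqcup b,-)$, finite products of free CW functors are free.

By the Yoneda lemma, a natural map is extended over the $d$-cells by making an independent choice on each generator. Hence the usual cell-by-cell arguments give natural results when the source is free. We use this for homotopy extension, relative homotopy lifting, relative cellular approximation, and lifting up to homotopy through a weak equivalence. Fibrations and weak equivalences of functors are defined objectwise.

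Let $\mathcal X_0\subset\mathcal X$ be the subcategory of nondegenerate maps. Both categories have finite coproducts, given by wedges. Let $T_m$ be the standard $m$-simplex or $m$-cube with its $r$-skeleton collapsed, so that $X_m=\mathcal X(T_m,X)$.

**Lemma 1.** On $\mathcal X_0$, the functor $X\mapsto X_m$ and its subfunctor of nondegenerate elements are coproducts of representables. In particular $|X|$ is a free CW functor on $\mathcal X_0$.

*Proof.* Let $x\in X_m$. For each face operator $\phi$, including the identity, the Eilenberg–Zilber lemma gives a unique expression $\phi^*x=\sigma_\phi^*y$ with $y$ nondegenerate and $\sigma_\phi$ a composite of codegeneracies. Call $(\sigma_\phi)_\phi$ the *pattern* of $x$. Nondegenerate maps preserve patterns.

For each pattern that occurs, choose sections $\delta_\phi$ of the $\sigma_\phi$. Let $U$ be the quotient of $T_m$ by the relations $\phi^*t=\sigma_\phi^*\delta_\phi^*\phi^*t$, where $t$ is the top element. Every $x$ with this pattern factors uniquely through $U$.

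A nondegenerate element of $U$ has the form $\phi^*t$ with $\sigma_\phi=1$, so $U\to X$ is nondegenerate. It follows that $t\in U$ has the given pattern. Hence $\mathcal X_0(U,-)$ is exactly the functor of elements with this pattern. ∎

## 3. Path models

For $d\ge1$ let $B$ be a $d$-ball whose boundary is the union of two $(d-1)$-balls $D$ and $H$, with $D\cap H=\partial D=\partial H$.

**Definition.** Let $X$ be a CW complex with one vertex $*$. A *path model* of $X$ consists of monoids $M_d$, right $M_d$-spaces $P_d\supset M_d$, and $M_d$-invariant maps $p:P_d\to X^{(d)}$, built as follows. Start with $M_0=P_0=\{1\}$. For each $d$-cell $e$ we are given:

- a map $h_e:(H,\partial H)\to(P_{d-1},M_{d-1})$ sending $H$ into the $(d-1)$-skeleton and $\partial H$ into the $(d-2)$-skeleton;
- a map $p_e:(B,\partial B)\to(X^{(d)},X^{(d-1)})$ with $p_e|_H=ph_e$ and $p_e(D)=*$, homotopic as a map of pairs to a characteristic map of $e$.

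The monoid $M_d$ is obtained from $M_{d-1}$ by freely adjoining maps $\theta_e:D\to M_d$ that extend $h_e|_{\partial D}$. The space $P_d$ is obtained from $P_{d-1}\times_{M_{d-1}}M_d$ by attaching, for each $e$, a copy of $B\times M_d$ equivariantly along $h_e\cup\theta_e$. The maps $p_e$ extend $p$. Finally put $M=\bigcup M_d$ and $P=\bigcup P_d$.

A *localized* path model is defined in the same way, except that $M_1$ is the free group on the 1-cells. If $X$ has no 1-cells the two notions agree. If $X$ is a free CW functor, a path model is *natural* if the maps $h_e$ and $p_e$ are.

For a left $M$-space $L$, the *twisted Cartesian product* is
$$X\times_\theta L=P\times_ML .$$
It maps to $X$ by $p$. It is the union of the spaces $Z_d=P_d\times_{M_d}L$, where $Z_0=L$ and
$$Z_d=Z_{d-1}\cup\coprod_eB\times L,\qquad
(y,l)\sim\begin{cases}[h_e(y),l],&y\in H,\\ \theta_e(y)\,l,&y\in D.\end{cases}\tag{1}$$

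**Cell structures.** Filter $M_d$ by the number $k$ of new letters. By the standard description of free monoid attachments [SS, proof of Lemma 6.2], the $k$th stage attaches copies of $M_{d-1}\times(D\times M_{d-1})^k$. They are attached along the subspace where some $D$-coordinate lies in $\partial D$.

Thus $M$ has one cell for each word $w=[e_1]\cdots[e_k]$. Its domain $D_w$ is a product of balls, and its characteristic map is $\theta_{e_1}\cdots\theta_{e_k}$. In the localized case one uses reduced words, with extra letters $[e]^{-1}$ for the 1-cells. Multiplication adds dimensions of cells, so the condition on $h_e$ makes $M$ a CW complex.

If $M$ acts cellularly on a CW complex $L$, then (1) makes $X\times_\theta L$ a CW complex with the same cells as $X\times L$. In particular $P=X\times_\theta M$ has cells $(e,w)$, where $e$ is any cell of $X$. We have $C(X\times_\theta L)=C(P)\otimes_{C(M)}C(L)$. This is $C(X)\otimes C(L)$ with a twisted differential, and we denote it by $C(X)\otimes_\theta C(L)$.

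Taking $L$ to be a point gives $\bar X_d=P_d/M_d$ and $\bar X=P/M$. By induction, the gluing lemma and the condition on $p_e$, the maps $\bar X_d\to X^{(d)}$ are homotopy equivalences. So is $\bar X\to X$.

**Lemma 2.** For any path model, localized or not, $P$ and all $P_d$ are contractible.

*Proof.* Since $(M_d,P_d)$ is a path model of $X^{(d)}$, it suffices to treat $P$.

The *weight* of a word is the multiset of the dimensions of the cells of $X$ occurring in it. Compare weights by their multiplicities, starting from the largest dimension. This is a well-ordering, compatible with unions of multisets. If $\dim e=d$, every word of $M_{d-1}$ has smaller weight than $[e]$. Hence $\partial D_w$ maps into cells of smaller weight than $w$.

For $e\neq *$, pair the cell $(e,w)$ with $(*,[e]w)$, and give both the weight of $[e]w$. Every cell except the vertex $1$ lies in exactly one pair. Adding a pair means attaching $B\times D_w$ along
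$$H\times D_w\ \cup\ B\times\partial D_w .$$
This subspace is a deformation retract of $B\times D_w$. It maps into cells of smaller weight: on the first part $e$ is replaced by cells of lower dimension, and on the second the weight of $w$ drops. Transfinite induction on weight, with compactness at limit stages, shows that $P$ is weakly contractible. Being a CW complex, it is contractible.

In the localized case, write $(e^{-1},w)$ for the cell $(e,[e]^{-1}w)$ with the roles of its ends $D$ and $H$ exchanged. Pair $(e^{\pm1},w)$ with $(*,[e]^{\pm1}w)$ whenever the latter word is reduced. Again every cell except $1$ is used once. Cancellation only lowers weight, so the same argument applies. ∎

We use the two cube theorems [Pu, Ma].

- **(C1)** If both squares of a map of spans are homotopy pullbacks, then so are the squares comparing each term with the homotopy pushouts.
- **(C2)** Pulling back a homotopy pushout square along a fibration over its last vertex gives a homotopy pushout square.

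**Lemma 3.** For a localized path model, $M_d\to P_d\to X^{(d)}$ and $M\to P\to X$ are homotopy fibre sequences. In particular $p_*:\pi_k(P_d,M_d)\to\pi_k(X^{(d)})$ is bijective for $k\geq1$.

*Proof.* The vertices of $M_d$ form a group, so $M_d$ acts by homotopy equivalences on any $M_d$-space $L$. We show by induction that, for $y\in P_d$, the map $l\mapsto[y,l]$ identifies $L$ with the homotopy fibre of $Z_d\to\bar X_d$ over the image of $y$. Since $P_d$ is path connected, it suffices to prove this for $y=1$. The case $d=0$ is clear.

Consider the map of spans from
$$\textstyle\coprod B\times L\leftarrow\coprod\partial B\times L\to Z_{d-1}\qquad\text{to}\qquad\coprod B\leftarrow\coprod\partial B\to\bar X_{d-1}.$$
The left square is a homotopy pullback. So is the right one, by (1), the induction hypothesis, and the fact that each $\theta_e(y)$ acts by an equivalence. Now (C1) gives the induction step.

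Take $L=M_d$ to get the first sequence. For the second, take $L=M$ and pass to the union. ∎

**Lemma 4.** Take any path model and any $M$-space $L$. Let $E\to X$ be a Serre fibration with fibre $F$, and let $\Phi:X\times_\theta L\to E$ be a map over $X$. If $\Phi$ restricts to a weak equivalence $L\to F$, then $\Phi$ is a weak equivalence.

*Proof.* The map $P\times L\to p^*E$ is a map of Serre fibrations over the path-connected space $P$. It is a weak equivalence on the fibre over $1$, hence on every fibre.

Let $\bar E$ be the pullback of $E$ to $\bar X$. Then $\bar E\to E$ is a weak equivalence. For each cell, the maps $B\times L\to\bar E|_B$ and $\partial B\times L\to\bar E|_{\partial B}$ into the pullbacks are weak equivalences, because they are so on fibres.

By (C2), $\bar E|_{\bar X_d}$ is the homotopy pushout of $\coprod\bar E|_B\leftarrow\coprod\bar E|_{\partial B}\to\bar E|_{\bar X_{d-1}}$. Comparing with (1), induction shows that $Z_d\to\bar E|_{\bar X_d}$ is a weak equivalence. Now pass to the union. ∎

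## 4. Construction of path models

The next theorem returns an object of the same kind as its input, which is what allows iteration.

**Theorem 5.** Every free CW functor $X$ whose values have one vertex has a natural localized path model. If $X$ has no 1-cells, then $M$ is again a free CW functor whose values have one vertex.

*Proof.* For $d=1$, the map $h_e$ is constant and $p_e$ is the characteristic map.

Let $d\ge2$, and suppose that $(M_{d-1},P_{d-1})$ has been constructed naturally. Let $e$ be a generator of $K_d$ at an object $a$, and work in $X(a)$. Since $D$ is contractible and $X^{(d-1)}$ is connected, a characteristic map of $e$ is homotopic, as a map of pairs, to a map $\chi$ with $\chi(D)=*$. Then $\chi|_H$ represents an element of $\pi_{d-1}(X^{(d-1)})$.

By Lemma 3 there is a map $h_e:(H,\partial H)\to(P_{d-1},M_{d-1})$ with $ph_e\simeq\chi|_H$ relative to $\partial H$. By cellular approximation we may assume that $h_e$ satisfies the skeletal conditions. This changes $ph_e$ only by a homotopy relative to $\partial H$, because $p(M_{d-1})=*$. Extend the homotopy from $\chi|_H$ to $ph_e$ over $B$, keeping it constant on $D$. Its end is the required $p_e$.

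Every $d$-cell of every $X(b)$ is uniquely of the form $f_*e$, with $e$ a generator and $f:a\to b$. Put $h_{f_*e}=P_{d-1}(f)\,h_e$ and $p_{f_*e}=X(f)\,p_e$. These satisfy the definition and are natural. So $M_d$ and $P_d$ are functors, and morphisms act cellularly on them.

If there are no 1-cells, every letter has positive dimension, and morphisms act on words letter by letter. The functor of $j$-cells of $M$ is
$$\coprod_{\sum(d_i-1)=j}K_{d_1}\times\cdots\times K_{d_k}\qquad(d_i\ge 2).\tag{2}$$
This is a coproduct of representables. ∎

We next check that the construction of [KS] is a path model, even when there are nondegenerate edges.

For a finite ordered set $V$, let $\Pi(V)$ be the poset of ordered partitions $U_1|\cdots|U_k$ of $V$, ordered by refinement. Take $\Pi(\emptyset)$ to be a point. Let $\mathsf B(V)$ be the poset of symbols $U_0]U_1|\cdots|U_k$, where the $U_j$ are disjoint subsets of $V$ and only $U_0$ may be empty. One descends in $\mathsf B(V)$ by deleting an element of $U_0$, splitting a nonempty block off the right of $U_0$, or splitting another block in two.

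These are the face posets of the permutahedron and the permutocube [KS, §§2–3]. We identify each with its order complex, which is a ball. The face $U_0]U_1|\cdots|U_k$ is then $\mathsf B(U_0)\times\Pi(U_1)\times\cdots\times\Pi(U_k)$. For $V'\subset V$, intersecting with $V'$ and discarding empty blocks other than $U_0$ gives *restriction maps* $\Pi(V)\to\Pi(V')$ and $\mathsf B(V)\to\mathsf B(V')$.

Let $Q$ be a cubical set with one vertex, and let $x$ be a cube with coordinate set $V$. Given a face as above, let $x_j$ be the face of $x$ whose free coordinates are $U_j$. The coordinates in $U_{j+1}\cup\dots\cup U_k$ are set to $0$, and the remaining ones to $1$.

Define a monoid $M$ and a right $M$-space $P$ by generators $\theta_x:\Pi(V)\to M$ and $\beta_x:\mathsf B(V)\to P$. The relations on faces are
$$\theta_x|_{U_1|\cdots|U_k}=\theta_{x_1}\cdots\theta_{x_k},\qquad
\beta_x|_{U_0]U_1|\cdots|U_k}=\beta_{x_0}\theta_{x_1}\cdots\theta_{x_k}.\tag{3}$$
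In addition $\theta_*=1$, and if $x$ is a degeneracy of $y$, then $\theta_x$ and $\beta_x$ are $\theta_y$ and $\beta_y$ composed with restriction. The rules (3) are the face rules of [KS]. We call $M$ the *permutahedral monoid* of $Q$.

**Proposition 6.** This pair $(M,P)$ is a path model of $|Q|$.

*Proof.* Restriction commutes with the product decompositions of faces. So (3) for a degenerate cube follows from (3) for the underlying nondegenerate cube, and only nondegenerate cubes contribute generators and relations.

For a nondegenerate $d$-cube $x$, take $B=\mathsf B(V)$. Let $D=\Pi(V)$ be the facet $\emptyset]V$, and let $H$ be the union of the other facets. On $H$, formula (3) involves only proper faces of $x$. It is consistent on intersections, since splitting blocks in two stages gives the same faces $x_j$ as splitting them at once. It sends each $k$-dimensional face into the $k$-skeleton. This defines $h_x$.

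Define $\varphi:\mathsf B(V)\to I^V$ on face posets by leaving the coordinates in $U_0$ free, setting those in $U_1,\dots,U_k$ to $0$, and setting the rest to $1$. It commutes with restriction. Then $p_x=|x|\circ\varphi$ satisfies $p_x|_H=ph_x$ and $p_x(D)=*$.

For $d=1$, $\varphi$ is a homeomorphism. In general $\mathsf B(V\setminus i)$ is the only facet whose image meets the open facet $t_i=1$. So $\varphi$ has degree $\pm1$ by induction, and it is homotopic as a map of pairs to a homeomorphism. ∎

## 5. Fibrations

**Proof of Theorem B(1).** Start with $\Phi=\lambda$ on $Z_0=L$. Suppose that a cellular action of $M_{d-1}$ and a map $\Phi:Z_{d-1}\to E$ over $X$ have been constructed. Put $L'=K_d\times L$. In the natural setting $L'$ is a free CW functor, so every choice below can be made naturally.

The map
$$H\times L'\to E,\qquad(y,e,l)\mapsto\Phi[h_e(y),l]$$
lifts $(y,e,l)\mapsto p_e(y)$. Since $(B,H)\cong(H\times I,H\times0)$, it extends to a lift $\Psi:B\times L'\to E$. This lift sends $D\times L'$ into $F$. On $\partial D\times L'$ it equals $\lambda(h_e(y)\,l)$.

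Since $\lambda$ is a weak equivalence, there is a map $\alpha:D\times L'\to L$ extending $h_e(y)\,l$, together with a homotopy in $F$ from $\Psi|_{D\times L'}$ to $\lambda\alpha$ relative to $\partial D\times L'$. By relative cellular approximation we may assume $\alpha(D\times L'^{(k)})\subset L^{(k+d-1)}$ for all $k$.

Extend this homotopy by the constant one on $H\times L'$. By relative homotopy lifting, it extends to a homotopy of $\Psi$ through lifts of the same map. So we may assume $\Psi=\lambda\alpha$ on $D\times L'$.

Set $\theta_e(y)\,l=\alpha(y,e,l)$. By the universal property of $M_d$ this defines an action, and the action is cellular. By (1), $\Psi$ extends $\Phi$ over $Z_d$. The resulting map $X\times_\theta L\to E$ is a weak equivalence by Lemma 4. ∎

In the natural setting $X\times_\theta L$ is again a free CW functor, since it has the same cells as $X\times L$.

**Proposition 7.** Let $(M,P)$ be a non-localized path model of $X$. Let $W\to X$ be a Serre fibration with a fibre-preserving right action of a topological monoid $G$. Suppose that $g\mapsto w_0g$ is a homeomorphism from $G$ onto the fibre over $*$. Then there are a monoid map $\rho:M\to G$ and a $\rho$-equivariant map $\Psi:P\to W$ over $X$ with $\Psi(1)=w_0$. They are natural if $X$ is free and the data are natural.

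*Proof.* Suppose both are defined at stage $d-1$. For each generator $e$ of dimension $d$, extend $\Psi h_e:H\to W$ to a lift $\Psi_e:B\to W$ of $p_e$. For $y\in D$ define $\rho(\theta_e(y))$ by $\Psi_e(y)=w_0\,\rho(\theta_e(y))$. On $\partial D$ this agrees with $\rho h_e$. So $\rho$ extends multiplicatively to $M_d$, and $\Psi$ extends equivariantly to $P_d$. ∎

**Proof of Theorem B(2).** Apply Proposition 7 to $W$. Then apply Lemma 4 to the map $[y,l]\mapsto[\Psi(y),l]$. ∎

In the cubical case, (3) shows that the maps $\rho\theta_x:\Pi(V)\to G$ satisfy the face identities of a truncating twisting function.

**Corollary 8.** Let $X$ be a free CW functor with one vertex and no 1-cells, with a natural path model. There is a natural map from $M\to P\to X$ to $\Omega X\to\mathcal PX\to X$ over the identity of $X$. It is multiplicative on $M$, equivariant on $P$, and a weak equivalence on both.

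*Proof.* Apply Proposition 7 to $W=\mathcal PX$. By Lemmas 2 and 3, both rows are homotopy fibre sequences over $X$ with contractible total space. ∎

## 6. Higher diagonals

The Barratt–Eccles operad acts naturally on $S(Y)$, extending the Alexander–Whitney coproduct $AW$ [BF]. Take its part of positive arity. Let $\mathcal F$ be the free operad on one binary operation of degree $0$, mapping to $AW$. By the small object argument, this map factors through an operad $\mathcal E$ such that:

- $\mathcal E$ maps to the Barratt–Eccles operad by a surjective quasi-isomorphism;
- $\mathcal F\to\mathcal E$ has the left lifting property with respect to surjective quasi-isomorphisms of dg operads.

By an $E_\infty$-coalgebra we mean an $\mathcal E$-coalgebra.

**Lemma 9.** Let $A$ be a nonnegatively graded complex of projective functors from $\mathcal A$ to $R$-modules. Let $Y$ be a functor to spaces, put $S=S(Y)$, and let $f:A\to S$ be a natural quasi-isomorphism. Then $A$ has a natural $\mathcal E$-coalgebra structure, and there are natural quasi-isomorphisms of $\mathcal E$-coalgebras $A\leftarrow A'\to S$. Any natural chain map $\Delta:A\to A\otimes A$ with $(f\otimes f)\Delta$ naturally homotopic to $AW\,f$ may be prescribed as the coproduct.

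*Proof.* Write $\operatorname{Hom}$ for complexes of natural maps. We work in a larger universe if $\mathcal A$ is large.

Add to $A$ a contractible complex of free functors in degrees $\ge-1$, so as to factor $(1,f)$ as
$$A\xrightarrow{\,i\,}A'\xrightarrow{(u,v)}A\oplus S$$
with $(u,v)$ surjective. Then $u$ is a natural homotopy inverse of $i$, and $v$ is a surjective quasi-isomorphism.

For $k\ge1$, let $\mathcal O(k)$ be the complex of triples of natural maps $A\to A^{\otimes k}$, $A'\to A'^{\otimes k}$, $S\to S^{\otimes k}$ that commute with $u$ and $v$. These complexes form an operad. We claim that the projection $\mathcal O(k)\to\operatorname{Hom}(S,S^{\otimes k})$ is a surjective quasi-isomorphism.

Put $N=\ker v^{\otimes k}$. It is acyclic, because the values of $A'$ and $S$ are bounded below and degreewise projective. Since $\ker v$ maps onto $A$, the complex $N$ maps onto $A^{\otimes k}$. Hence $(u^{\otimes k},v^{\otimes k})$ is surjective. Given $\sigma:S\to S^{\otimes k}$, projectivity of $A'$ lets us lift $(0,\sigma v)$. This proves that the projection is surjective.

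Its kernel is the pullback of
$$\operatorname{Hom}(A,A^{\otimes k})\xrightarrow{u^*}\operatorname{Hom}(A',A^{\otimes k})\leftarrow\operatorname{Hom}(A',N).$$
The left map is a quasi-isomorphism, the right map is surjective, and the right complex is acyclic. So the kernel is acyclic, which proves the claim.

The action of $\mathcal E$ on $S$ therefore lifts to $\mathcal O$. This gives the required structures on $A$ and $A'$.

Now let $\Delta$ be given, and put $\delta=(i\otimes i)\Delta u$. Then $u^{\otimes2}\delta=\Delta u$ and $v^{\otimes2}\delta\simeq AW\,fu\simeq AW\,v$. Lift this homotopy to a map $A'\to A'^{\otimes2}$ killed by $u^{\otimes2}$, and correct $\delta$ by its boundary. Then $(\Delta,\delta,AW)$ is a cycle in $\mathcal O(2)$, and we lift relative to $\mathcal F$. ∎

**Proof of Theorem C.** Let $Z=X\times_\theta L$, a free CW functor. The usual skeletal induction, carried out on generators, gives a natural quasi-isomorphism $f:C(Z)\to S(Z)$. It sends each $d$-cell to a chain in $Z^{(d)}$ representing that cell. The same induction shows that two skeleton-preserving natural maps $C(Z)\to S(Z\times Z)$ are naturally homotopic if they induce the same map of cellular chains.

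Let $\Delta$ be a natural cellular approximation of the diagonal, and let $\nabla$ be the shuffle map. Then
$$\nabla(f\otimes f)\Delta_*\simeq S(\Delta)f\simeq S(\mathrm{diag})f.$$
Applying the Alexander–Whitney map gives $(f\otimes f)\Delta_*\simeq AW f$. Now apply Lemma 9 to $C(Z)\to S(Z)\to S(E)$. ∎

Markl and Shnider [MS] showed that the associahedra have no coassociative operadic diagonal. The following obstruction needs only one polygon. Call a chain map $\Delta$ on the cellular chains of a polytope a *carried diagonal* if $\Delta v=v\otimes v$ for vertices and $\Delta c\in C(\bar c)\otimes C(\bar c)$ for every face $c$.

**Proposition 10.** If $R\ne0$, a polygon with at least five sides has no coassociative carried diagonal. Hence neither does any permutocube or permutahedron of dimension $\ge2$.

*Proof.* Suppose $\Delta$ is one. By change of coefficients we may assume that $R$ is an algebraically closed field.

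If $\partial e=v-u$, the chain map condition gives
$$\Delta e=((1-t)u+tv)\otimes e+e\otimes((1-t)v+tu)$$
for some $t$. Coassociativity forces $t\in\{0,1\}$. After reorienting edges, $\Delta e=u\otimes e+e\otimes v$ for every edge.

The cochains form an associative dg algebra. For a nowhere zero 0-cochain $g$, put $a=g^{-1}dg$. Then $d(g^{-1})=-ag^{-1}$, so associativity gives $da+a^2=0$. Also $x_e:=1+a(e)=g(v)/g(u)$.

Split the edges into $E_+$ and $E_-$ according to their direction around the polygon. As $g$ varies, $(x_e)$ runs through all zeros with nonzero coordinates of
$$b=\prod_{e\in E_+}x_e-\prod_{e\in E_-}x_e .$$
The polynomial $b$ is irreducible of degree at least $3$, and these zeros are dense in its zero set.

For an arbitrary 1-cochain $a$, the value of $da+a^2$ on the 2-cell is a polynomial of degree at most $2$ in the $x_e$. It is nonzero, because its linear part in $a$ is $\sum\pm a(e)$. By the Nullstellensatz it is divisible by $b$, a contradiction.

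Finally, permutocubes of dimension $\geq 2$ have pentagonal faces, and permutahedra of dimension $\geq 2$ have hexagonal faces. ∎

## 7. Naturality for all maps

The functor $|X|$ is not free on $\mathcal X$, because a map can collapse cells. We first replace it by a free functor of finite type. We then compare the two resulting towers.

**Lemma 11.** There are a free CW functor $\langle X\rangle$ on $\mathcal X$ and a natural cellular weak equivalence $\langle X\rangle\to|X|$ that is surjective on cellular chains. The $r$-skeleton of $\langle X\rangle$ is a point. Its functor of $d$-cells is a finite coproduct of functors $X\mapsto X_m$.

*Proof.* Use integer coefficients. The normalized chain group $C_m(|X|)$ is a natural direct summand of $\mathbb Z[X_m]=\mathbb Z[\mathcal X(T_m,X)]$. Call a functor *small* if it is a summand of a finite sum of the functors $\mathbb Z[X_m]$. Small functors are projective.

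We construct skeleta $Z^{(d)}$ with natural $d$-connected cellular maps $Z^{(d)}\to|X|^{(d)}$, starting from $Z^{(r)}=*$. Let $d>r$. The map $Z^{(d-1)}\to|X|^{(d)}$ is a $(d-1)$-connected map of simply connected spaces. So, naturally in $X$,
$$\pi_d(|X|^{(d)},Z^{(d-1)})\cong H_d(|X|^{(d)},Z^{(d-1)}).$$

The mapping cone on cellular chains is a complex of small functors, exact below degree $d$. Its $d$-cycles therefore form a direct summand of its degree $d$ term. So the functor $H_d$ above is generated by finitely many elements at objects $T_m$. Attach one free $d$-cell for each of them. The resulting map $Z^{(d)}\to|X|^{(d)}$ is $d$-connected.

The group $H_d(|X|^{(d)},Z^{(d-1)})$ maps onto $C_d(|X|)$, because $H_{d-1}(|X|^{(d-1)},Z^{(d-1)})=0$. This gives surjectivity on chains. Put $\langle X\rangle=\bigcup Z^{(d)}$. ∎

In the next two lemmas, complexes have one vertex and no 1-cells. Then $C(M)$ is the tensor algebra on the letters $[e]$, and we extend the notation $[e]$ linearly. Write $C^+$ for the part of positive degree, which is a subcomplex when there is one vertex. Put
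$$J=C^+(P)\cdot C^+(M)\subset C(P).$$
This subcomplex is spanned by the words of length $\ge2$ and the cells $(e,w)$ with $e\ne*$ and $w$ nonempty. Orient $(e,1)$ so that $p_*(e,1)=e$, and orient $[e]$ as part of its boundary.

**Lemma 12.** We have $\partial(e,1)\equiv(\partial e,1)+[e]$ modulo $J$. Also $\partial[e]\equiv-[\partial e]$ modulo words of length $\ge2$.

*Proof.* Let $\dim e=d$. The face $D$ contributes $[e]$, and $H$ contributes a $(d-1)$-chain of $P_{d-1}$. Letters of $M_{d-1}$ have dimension at most $d-2$. So modulo $J$ this chain is $(c,1)$ for some chain $c$ of $X$. Applying $p_*$ gives $c=\partial e$. The second formula follows from $\partial^2=0$. ∎

**Lemma 13.** Let $f:X'\to X$ be a natural cellular map of free CW functors with natural path models $(M',P')$ and $(M,P)$. There is a natural cellular monoid map $g:M'\to M$ with $g_*[e]\equiv[f_*e]$ modulo words of length $\ge2$. If $f$ is a weak equivalence, so is $g$.

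*Proof.* We construct inductively:

- a cellular monoid map $g:M'_d\to M_d$;
- a cellular equivariant extension $G:P'_d\to P_d$;
- an $M'_d$-invariant homotopy in $X^{(d)}$ from $fp'$ to $pG$, constant on $M'_d$.

Let $e$ be a generator of $X'$ of dimension $d$. The homotopy is prescribed on $H$ and must be constant on $D$. Extend it over $B$, starting from $fp'_e$. It ends at a map $\phi:(B,D)\to(X^{(d)},*)$ with $\phi|_H=pGh'_e$.

The class of $Gh'_e$ in $\pi_{d-1}(P_d,M_d)$ therefore maps to zero in $\pi_{d-1}(X^{(d)})$. By Lemma 3 it is zero. So $Gh'_e$ extends to a map $G_e:(B,D)\to(P_d,M_d)$.

The maps $pG_e$ and $\phi$ agree on $\partial B$, and differ by an element of $\pi_d(X^{(d)})\cong\pi_d(P_d,M_d)$. Adding this relative class to $G_e$ at an interior point of $D$, we arrange that $pG_e\simeq\phi$ relative to $\partial B$. Cellular approximation of $G_e$ relative to $H$ preserves this property. Then $G_e|_D$ extends $g$, the map $G_e$ extends $G$, and the homotopy extends. This completes the induction.

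The homotopy keeps $B$ in $X^{(d)}$ and $\partial B$ in $X^{(d-1)}$, so $p_*G_*(e,1)=f_*e$. Since $P_d$ contains no letter of dimension $d$, we get $G_*(e,1)\equiv(f_*e,1)$ modulo $J$. Also $G_*J'\subset J$. Taking boundaries and using Lemma 12 gives $g_*[e]\equiv[f_*e]$.

The last assertion follows by comparing the homotopy fibre sequences $M'\to P'\to P'/M'$ and $M\to P\to P/M$. ∎

## 8. Proofs of Theorem A and Corollary D

**Parts (1), (2), (4) and (5).** For the first tower, start with the free CW functor $|X|$ on $\mathcal X_0$ (Lemma 1). For the second, start with $\langle X\rangle$ on $\mathcal X$ (Lemma 11), and write $\mathbf\Omega^n\langle X\rangle$ for its stages. Apply Theorem 5 repeatedly. For cubical sets, Proposition 6 may be used as the first step of the first tower.

By (2), the positive-dimensional cells at stage $n$ have dimension at least $r+1-n$. So stages $0,\dots,r-1$ have no 1-cells, and stages $0,\dots,r$ are free with one vertex. Theorem 5 applies once more at stage $r$, and Lemmas 2 and 3 then give part (5).

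Formula (2) gives part (1) and the finiteness assertion in part (4). For part (2), use Corollary 8 and compose with the Moore loop and path functors applied to the comparison map of the previous stage.

**Part (3).** We first construct natural chain contractions on $\mathcal X$ from $C^+(\mathbf\Omega^n\langle X\rangle)$ onto smaller complexes $N^n$, with inclusions $i_n$.

Put $N^0=C^+(|X|)$. The map $C^+(\langle X\rangle)\to N^0$ is a surjective quasi-isomorphism between bounded-below complexes of projective functors. So it has a natural section $i_0$ and a contractible kernel. This is the contraction for $n=0$.

Let $1\le n\le r$. Write $T^+$ for the sum of the positive tensor powers and $s^{-1}$ for desuspension. As a graded module,
$$C^+(\mathbf\Omega^n\langle X\rangle)=T^+\big(s^{-1}C^+(\mathbf\Omega^{n-1}\langle X\rangle)\big).$$
By Lemma 12, its differential is the tensor differential plus a term that strictly increases word length. Tensor powers of the previous contraction contract the complex with the tensor differential onto $T^+(s^{-1}N^{n-1})$, and they preserve word length.

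Word length is bounded in each degree, since letters have positive dimension. The homological perturbation lemma [GLS] therefore applies, and its formulas are finite sums of natural maps. It gives a natural differential on $N^n=T^+(s^{-1}N^{n-1})$ and a natural contraction onto $N^n$, with
$$i_n=T^+(s^{-1}i_{n-1})+(\text{terms increasing word length}).\tag{4}$$

Each term of $N^n$ is a summand of a free functor. We have natural quasi-isomorphisms
$$R\oplus N^n\to C(\mathbf\Omega^n\langle X\rangle)\to S(\Omega^n|X|).$$
By Lemma 9, $R\oplus N^n$ is a natural $E_\infty$-coalgebra on $\mathcal X$, naturally quasi-isomorphic to $S(\Omega^n|X|)$.

It remains to identify $N^n$ with $C^+(\mathbf\Omega^nX)$. Restrict to $\mathcal X_0$. The second tower is still free there, by Lemma 1, Lemma 11 and (2). Starting from $g_0:\langle X\rangle\to|X|$, Lemma 13 gives natural cellular maps $g_n:\mathbf\Omega^n\langle X\rangle\to\mathbf\Omega^nX$. Put
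$$j_n=(g_n)_*\,i_n:N^n\to C^+(\mathbf\Omega^nX).$$
Then $j_0$ is the identity. By (4) and Lemma 13,
$$j_n=T^+(s^{-1}j_{n-1})+(\text{terms increasing word length}).$$
Word length is bounded in each degree, so $j_n$ is an isomorphism by induction. It is natural on $\mathcal X_0$. Transporting the functor structure and the $E_\infty$-structure along $j_n$ proves part (3). ∎

**Proof of Corollary D.** Work with either tower. We construct free CW functors $Y_j$ with natural pointed weak equivalences $Y_j\to\operatorname{Map}(K^{(j)},|X|)$, such that $Y_j$ has the same cells as $\prod_{\dim c\le j}\mathbf\Omega^{\dim c}X$. For $j=0$ take this product itself.

Let $1\le j\le r$. Restriction
$$\operatorname{Map}(K^{(j)},|X|)\to\operatorname{Map}(K^{(j-1)},|X|)$$
is a Serre fibration. Its fibre over the constant map is a product of $j$-fold loop spaces, one for each $j$-cell of $K$. By Theorem A and rescaling of Moore loops, the corresponding product $L$ of copies of $\mathbf\Omega^jX$ maps to this fibre by a natural weak equivalence.

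Pull the fibration back to $Y_{j-1}$. This complex has one vertex and no 1-cells, since $j-1<r$. Theorem B(1) now gives $Y_j=Y_{j-1}\times_\theta L$. ∎
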